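\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),font=\normalfont,leftmargin=2.8em}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{H}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Dperf}{\mathbf{D}^{\mathrm{perf}}}
\newcommand{\Dle}[1]{\mathbf{D}^{\le #1}}
\newcommand{\Dge}[1]{\mathbf{D}^{\ge #1}}
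\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tD}{\widetilde{\mathscr{D}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Categorical resolutions of nodes]{Categorical resolutions of nodes and their kernels: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Categorical resolutions, nodal singularities, spherical objects, Verdier localization}
\subjclass[2020]{14F08, 14B05, 18G80}

\begin{abstract}
A variety with a node has a weakly crepant categorical resolution which is a localization, with kernel generated by one $2$- or $3$-spherical object. This was proved by Cattani, Giovenzana, Liu, Magni, Martinelli, Pertusi and Song, and independently by Kuznetsov and Shinder, in both cases by means of a localization theorem of Efimov. We give a short direct proof, using only standard properties of derived categories, Serre vanishing, and Kapranov's exceptional collection on a quadric.
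\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A resolution $\sigma\colon\tY\to Y$ of a variety with rational singularities allows one to study complexes on $Y$ through complexes on a smooth variety, using the functors
\[
  \sigma^*\colon\Dperf(Y)\to\Db(\tY),\qquad \sigma_*\colon\Db(\tY)\to\Db(Y).
\]
Kuznetsov \cite{Kuz08} showed that $\Db(\tY)$ can often be replaced by a smaller admissible subcategory $\tD$, a \emph{categorical resolution}. The latter may be \emph{weakly crepant}, meaning that $\sigma^*$ is adjoint to $\sigma_*$ on both sides, even if $Y$ has no crepant resolution. To recover $\Db(Y)$ from $\tD$, one has to find the kernel of $\sigma_*$ and to show that $\Db(Y)$ is the quotient by this kernel. For a node the answer is as follows; the definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem~1.1]{CGL}, \cite[Theorem~5.8]{KS}}]\label{thm:main}
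Let $Y$ be a quasiprojective variety of dimension at least $2$ whose singular locus is one node. There is a weakly crepant categorical resolution $\sigma_*\colon\tD\to\Db(Y)$ with the following properties.
\begin{enumerate}
\item The kernel of $\sigma_*$ is generated, as a triangulated category, by one object $\cT$. This object is $2$-spherical for $\dim(Y)$ even and $3$-spherical for $\dim(Y)$ odd.
\item The induced functor $\tD/\ker(\sigma_*)\to\Db(Y)$ is an equivalence.
\end{enumerate}
\end{theorem}

In \cite{CGL}, the generation in (a) and the equivalence in (b) are proved up to direct summands. The sharper form above, which implies that statement, is the one obtained in \cite{KS}.

Both papers derive the description of the kernel and the localization property from Efimov's theorem \cite[Theorem~8.22]{Efi}. That theorem is proved with DG categories and builds on the categorical resolutions of Kuznetsov and Lunts \cite{KL}. To apply it, one has to compute the direct images of all powers of the exceptional ideal. In \cite{CGL} the object $\cT$ is then shown to be spherical by following its image under the Serre functor through a chain of mutations, and the quasiprojective case is reduced to the projective one by resolving a compactification.

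Our contribution is a proof that needs none of these steps. Let $j\colon Q\to\tY$ be the exceptional quadric of the blow-up of the node, and let $\cS$ be a spinor bundle on $Q$. The category $\tD$ consists of the complexes $\cF$ whose restriction to $Q$ fits into an exact triangle
\[
  V\otimes\cO_Q\to j^*\cF\to W\otimes\cS
\]
with $V$ and $W$ graded vector spaces. We make two observations.

First, up to shift and duality, both $\Hom^\bullet(\cF,\cT)$ and $\Hom^\bullet(\cT,\cF)$ are equal to $W$. This is the duality required of a spherical object, and it only has to be tested on the two bundles $\cO_Q$ and~$\cS$.

Second, if $\sigma_*\cF$ and $W$ lie in degrees $\le a$, then so does $\cF$ (Lemma~\ref{lem:bound}). The top degree of $W$ can be removed by taking a cone with copies of $\cT$, and this does not change $\sigma_*\cF$. Hence, modulo $\cT$, every upper bound on the degrees of $\sigma_*\cF$ is also a bound for $\cF$. The description of the kernel and the localization property both follow from this fact.

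\begin{remark}
The category $\tD$ is Kuznetsov's, and Proposition~\ref{prop:resolution} is a special case of \cite[Section~4]{Kuz08}, whose argument we include for completeness. The object $\cT$ and the computation \eqref{eq:ext-odd}--\eqref{eq:ext-even} are those of \cite{CGL,KS}. In odd dimension $\cT$ already appears as a spherical object in \cite{Kuz22}.

The general plan of proving localization by truncating complexes compatibly with $\sigma_*$ is also known. Shen and Sun \cite{SS} carry it out with a tilted t-structure when the fibres have dimension at most two, extending \cite[Theorem~2.14]{BKS}; for the blow-up of a node this covers $\dim(Y)\le3$. Killing morphisms one degree at a time, as in Proposition~\ref{prop:truncation}, is a standard device, see for instance \cite{Ric}. The passage from full faithfulness to essential surjectivity is an easy case of the d\'evissage of Mauri and Shinder \cite[Corollary~1.3]{MS}. Finally, Lank \cite{Lan} has recently proved localization for resolutions of all singularities of klt type, by combining Efimov's strategy with the minimal model program. No result mentioned in this remark is assumed below.
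\end{remark}

\subsection{Plan of Paper}
Section~\ref{sec:prelim} collects the facts we need on blow-ups, triangulated categories and quadrics. In Section~\ref{sec:resolution} we construct $\tD$ and show that $\cT$ is spherical. In Section~\ref{sec:kernel} we compute the kernel and the quotient.

\subsection{Notations and Conventions}
Varieties are integral and defined over $\CC$. Functors are derived, and $\cH^i$ denotes a cohomology sheaf. We regard the graded vector spaces $\Hom^\bullet(\cF,\cG)=\bigoplus_i\Hom(\cF,\cG[i])[-i]$ and $\Ho^\bullet(Q,\cE)=\Hom^\bullet(\cO_Q,\cE)$ as complexes with zero differential. A bounded complex of coherent sheaves or of vector spaces lies in $\Dle{a}$, respectively $\Dge{a}$, if it has no cohomology in degrees $>a$, respectively $<a$. Angle brackets denote the smallest strictly full triangulated subcategory containing the given objects; we do not add direct summands.

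\section{Preliminaries}\label{sec:prelim}

This section fixes the setting, states the standard results we use, and draws two short consequences from them (Lemmas~\ref{lem:serre} and~\ref{lem:B}).

\subsection{Nodal singularities}
Throughout, $Y$ is a quasiprojective variety of dimension $n+1\ge2$ which is smooth away from a point $y$, and $y$ is a \emph{node}:
\[
  \widehat{\cO}_{Y,y}\simeq\CC[\![x_0,\dots,x_{n+1}]\!]/(x_0^2+\dots+x_{n+1}^2).
\]
In particular $Y$ is normal and Gorenstein. Let $\sigma\colon\tY\to Y$ be the blow-up of $y$. Then $\tY$ is smooth, and the exceptional divisor $j\colon Q\to\tY$ is a smooth quadric of dimension $n$. The line bundle $\cO_{\tY}(1)\coloneqq\cO_{\tY}(-Q)$ is $\sigma$-ample and restricts to the hyperplane bundle $\cO_Q(1)$. For $\cE\in\Db(Q)$ we have $\sigma_*j_*\cE=\Ho^\bullet(Q,\cE)\otimes\cO_y$, where $\cO_y$ is the skyscraper sheaf at $y$.

Let $\cF\in\Db(\tY)$, and let $\cE$, $\cE'$ be vector bundles on $Q$. Since $Q$ is a Cartier divisor, there are exact triangles
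\begin{gather}
  \cF(k+1)\to\cF(k)\to j_*j^*\cF(k),\label{eq:divisor}\\
  \cE(1)[1]\to j^*j_*\cE\to\cE.\label{eq:pullpush}
\end{gather}
By adjunction, the second one gives an exact triangle
\begin{equation}\label{eq:homs}
  \Hom^\bullet(\cE,\cE')\to\Hom^\bullet(j_*\cE,j_*\cE')\to\Hom^\bullet(\cE(1),\cE')[-1].
\end{equation}
As $\omega_Q=\cO_Q(-n)$, the adjunction formula yields $\omega_{\tY}=(\sigma^*\omega_Y)(1-n)$. Grothendieck duality for $j$ and for $\sigma$ therefore provides functorial isomorphisms
\begin{align}
  \Hom^\bullet(j_*\cE,\cF)&=\Hom^\bullet(\cE(1),j^*\cF)[-1],\label{eq:dual-j}\\
  \Hom(\sigma_*\cF,\cP)&=\Hom(\cF,(\sigma^*\cP)(1-n))\qquad\text{for }\cP\in\Dperf(Y).\label{eq:dual-sigma}
\end{align}
By adjunction and \eqref{eq:dual-j}, the spaces $\Hom^\bullet(\cF,j_*\cE)$ and $\Hom^\bullet(j_*\cE,\cF)$ can be computed on $Q$. So they have finite total dimension, whether or not $Y$ is projective.

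\begin{lemma}\label{lem:serre}
Let $\cF\in\Db(\tY)$. Suppose that $\cF\in\Dle{b}$ and that $\Ho^\bullet(Q,j^*\cF(k))\in\Dle{b}$ for all $k\ge0$. Then $\sigma_*(\cF(k))\in\Dle{b}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
For $k\gg0$ this is relative Serre vanishing, applied to the cohomology sheaves of $\cF$. For $k\ge0$, the pushforward of \eqref{eq:divisor} shows that the claim for $k+1$ implies the claim for $k$.
\end{proof}

Taking $\cF=\cO_{\tY}$ and $b=0$, and using that $Y$ is normal, we recover the familiar equality $\sigma_*\cO_{\tY}=\cO_Y$.

\subsection{Categorical resolutions and Verdier quotients}
A full triangulated subcategory $\sA$ of a triangulated category $\sD$ is \emph{admissible} if its inclusion has both adjoints. In that case there are semiorthogonal decompositions $\sD=\langle\sA,{}^\perp\sA\rangle=\langle\sA^\perp,\sA\rangle$, where ${}^\perp\sA$ and $\sA^\perp$ consist of the objects with no nonzero morphisms to $\sA$ and from $\sA$, respectively. A finite exceptional collection generates an admissible subcategory, provided that $\Hom^\bullet(\cE,-)$ and $\Hom^\bullet(-,\cE)$ take finite-dimensional values for each of its members $\cE$, see \cite[Section~3]{Bon}.

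\begin{definition}[{Categorical resolution, \cite[Section~3]{Kuz08}}]
A \emph{categorical resolution} of $\Db(Y)$ consists of an admissible subcategory $\tD$ of the bounded derived category of a smooth variety, and of functors $\sigma_*\colon\tD\to\Db(Y)$ and $\sigma^*\colon\Dperf(Y)\to\tD$. One requires a functorial isomorphism
\[
  \Hom(\sigma^*\cP,\cF)=\Hom(\cP,\sigma_*\cF)\qquad(\cP\in\Dperf(Y),\ \cF\in\tD)
\]
whose unit $\cP\to\sigma_*\sigma^*\cP$ is invertible. The resolution is \emph{weakly crepant} if there is also a functorial isomorphism $\Hom(\cF,\sigma^*\cP)=\Hom(\sigma_*\cF,\cP)$.
\end{definition}

\begin{definition}[Spherical object]
An object $\cT\in\sD$ is \emph{$d$-spherical} if
\begin{enumerate}
\item $\Hom^\bullet(\cT,\cF)$ and $\Hom^\bullet(\cF,\cT)$ are finite-dimensional for every $\cF\in\sD$;
\item $\Hom^\bullet(\cT,\cT)=\CC\oplus\CC[-d]$;
\item $\Hom(\cT,\cF)=\Hom(\cF,\cT[d])^\vee$, functorially in $\cF\in\sD$.
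\end{enumerate}
\end{definition}

We use two properties of the Verdier quotient by a triangulated subcategory $\sK\subset\sD$, see \cite[Sections~2.1 and~9.1]{Nee}. Every morphism $\cF\to\cG$ in $\sD/\sK$ is represented by a roof $\cF\leftarrow\cF_1\to\cG$ whose left arrow has cone in $\sK$. If $\cF\in{}^\perp\sK$, then $\Hom_{\sD}(\cF,\cG)\to\Hom_{\sD/\sK}(\cF,\cG)$ is bijective for all $\cG$.

\subsection{Spinor bundles}
If $n$ is even, let $\cS$ and $\cS'$ be the two spinor bundles on $Q$. If $n$ is odd, let $\cS=\cS'$ be the only one. We normalize them as in \cite{Ott}.

\begin{theorem}[{\cite{Kap}, \cite[Theorems~2.3 and~2.8]{Ott}}]\label{thm:quadric}
The following statements hold, also with $\cS$ and $\cS'$ exchanged.
\begin{enumerate}
\item The category $\Db(Q)$ has the full exceptional collection
\begin{align*}
  &\cO_Q(1-n),\dots,\cO_Q(-1),\ \cS,\ \cO_Q &&\text{if $n$ is odd},\\
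  &\cO_Q(1-n),\dots,\cO_Q(-1),\ \cS',\ \cS,\ \cO_Q &&\text{if $n$ is even}.
\end{align*}
\item There is an exact sequence $0\to\cS\to\cO_Q^{\oplus r}\to\cS'(1)\to0$, where $r=2^{\lfloor(n+1)/2\rfloor}$.
\item For $k\ge0$ the bundles $\cO_Q(k)$ and $\cS(k)$ have no higher cohomology.
\end{enumerate}
\end{theorem}

For $n=1$ we have $Q=\mathbb{P}^1$, $\cO_Q(1)=\cO_{\mathbb{P}^1}(2)$ and $\cS=\cO_{\mathbb{P}^1}(-1)$, and the collection is $\cS,\cO_Q$.

By (a), the spinor bundles have no cohomology. Applying $\Hom^\bullet(-,\cS)$ to the sequence in (b), and to the one with $\cS$ and $\cS'$ exchanged, we get
\begin{equation}\label{eq:spinor-ext}
  \Hom^\bullet(\cS'(1),\cS)=\CC[-1]\quad\text{for all $n$},\qquad
  \Hom^\bullet(\cS(1),\cS)=0\quad\text{for $n$ even}.
\end{equation}
Set $\sB\coloneqq\langle\cS,\cO_Q\rangle$. Note that $\cS'(1)\in\sB$ by (b).

\begin{lemma}\label{lem:B}
Let $\cG\in\sB$.
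\begin{enumerate}
\item There is an exact triangle $\Ho^\bullet(Q,\cG)\otimes\cO_Q\to\cG\to\Hom^\bullet(\cG,\cS)^\vee\otimes\cS$.
\item We have $\Hom(\cS'(1),\cG)=\Hom(\cG,\cS[1])^\vee$, functorially in $\cG$.
\item If $n$ is even, then $\Hom^\bullet(\cS(1),\cG)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cS,\cO_Q$ is an exceptional pair, there is an exact triangle $V\otimes\cO_Q\to\cG\to W\otimes\cS$. Applying $\Ho^\bullet(Q,-)$ and $\Hom^\bullet(-,\cS)$ identifies $V$ and $W$, which gives (a).

Next, $\Hom^\bullet(\cS(1),\cO_Q)=\Hom^\bullet(\cS,\cO_Q(-1))=0$, and likewise for $\cS'$. This is part of Theorem~\ref{thm:quadric}(a) if $n\ge2$, and it is clear on $\mathbb{P}^1$ if $n=1$. Together with \eqref{eq:spinor-ext}, it proves (c).

For (b), consider the composition pairing
\[
  \Hom(\cG,\cS[1])\otimes\Hom(\cS'(1),\cG)\to\Hom(\cS'(1),\cS[1])=\CC.
\]
It is perfect for $\cG=\cS[1]$. For every other shift of $\cS$, and for every shift of $\cO_Q$, both factors vanish. By the five lemma it is perfect for all $\cG\in\sB$.
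\end{proof}

\section{The categorical resolution and its spherical object}\label{sec:resolution}

In this section we construct the category and the object in Theorem~\ref{thm:main}. Let $\cE_1,\dots,\cE_m$ be the bundles that precede $\cS$ in Theorem~\ref{thm:quadric}(a), in that order, so that $\sB={}^\perp\langle\cE_1,\dots,\cE_m\rangle$. Define
\[
  \sA\coloneqq\langle j_*\cE_1,\dots,j_*\cE_m\rangle,\qquad
  \tD\coloneqq\{\cF\in\Db(\tY)\mid j^*\cF\in\sB\}.
\]
By adjunction $\tD={}^\perp\sA$. Moreover $\sigma_*\sA=0$, because $\Ho^\bullet(Q,\cE_p)=0$ for all $p$.

\begin{proposition}\label{prop:resolution}
There is a semiorthogonal decomposition $\Db(\tY)=\langle\sA,\tD\rangle$, and $(\tD,\sigma_*,\sigma^*)$ is a weakly crepant categorical resolution of $\Db(Y)$.
\end{proposition}

\begin{proof}
Each $\cE_p(1)$ either equals $\cE_{p+1}$ or is one of the objects $\cO_Q$, $\cS'(1)$ of $\sB$. Hence $\Hom^\bullet(\cE_p(1),\cE_q)=0$ for $p\ge q$, and \eqref{eq:homs} shows that $j_*\cE_1,\dots,j_*\cE_m$ is an exceptional collection. Thus $\sA$ and its twist $\sA(n-1)$ are admissible. By \eqref{eq:dual-j} and Serre duality on $Q$,
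\[
  \Hom^\bullet(j_*\cE_p(n-1),\cF)=\Hom^\bullet(j^*\cF,\cE_p)^\vee[-n-1],
\]
so $\tD=\sA(n-1)^\perp$. We obtain $\Db(\tY)=\langle\sA,\tD\rangle=\langle\tD,\sA(n-1)\rangle$, and therefore $\tD$ is admissible.

Let $\cP\in\Dperf(Y)$. As $\sigma\circ j$ factors through a point, $j^*\sigma^*\cP$ is a finite sum of shifts of $\cO_Q$. In particular $\sigma^*\cP\in\tD$. The unit $\cP\to\sigma_*\sigma^*\cP$ of the usual adjunction is invertible by the projection formula. By \eqref{eq:divisor}, the cone of $(\sigma^*\cP)(k+1)\to(\sigma^*\cP)(k)$ is a sum of shifts of $j_*\cO_Q(k)$, so it lies in $\sA$ for $1-n\le k\le-1$. For $\cF\in\tD$, this and \eqref{eq:dual-sigma} give functorial isomorphisms
\[
  \Hom(\cF,\sigma^*\cP)=\Hom(\cF,(\sigma^*\cP)(1-n))=\Hom(\sigma_*\cF,\cP).\qedhere
\]
\end{proof}

We turn to the spherical object. From \eqref{eq:homs} and \eqref{eq:spinor-ext} we read off
\begin{align}
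  &\Hom^\bullet(j_*\cS,j_*\cS)=\CC\oplus\CC[-2] &&\text{if $n$ is odd},\label{eq:ext-odd}\\
  &\Hom^\bullet(j_*\cS,j_*\cS)=\CC,\quad\Hom^\bullet(j_*\cS',j_*\cS)=\CC[-2] &&\text{if $n$ is even},\label{eq:ext-even}
\end{align}
and the same with $\cS$ and $\cS'$ exchanged. If $n$ is odd, set $\cT\coloneqq j_*\cS$. If $n$ is even, define $\cT$ by an exact triangle
\begin{equation}\label{eq:T}
  j_*\cS'[1]\to\cT\to j_*\cS\xrightarrow{\ \epsilon\ }j_*\cS'[2],\qquad\epsilon\ne0.
\end{equation}
In both cases $\sigma_*\cT=0$ and $\cT\in\Dge{-1}$, and the functors $\Hom^\bullet(\cT,-)$ and $\Hom^\bullet(-,\cT)$ take finite-dimensional values.

\begin{proposition}\label{prop:spherical}
The object $\cT$ belongs to $\tD$, and
\begin{equation}\label{eq:represents}
  \Hom^\bullet(\cF,\cT)=\Hom^\bullet(\cF,j_*\cS)=\Hom^\bullet(j^*\cF,\cS)\qquad\text{for all }\cF\in\tD.
\end{equation}
It is $2$-spherical in $\tD$ if $\dim(Y)=n+1$ is even, and $3$-spherical if $\dim(Y)$ is odd.
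\end{proposition}

\begin{proof}
For $\cF\in\tD$, formula \eqref{eq:dual-j} and Lemma~\ref{lem:B}(b) give functorial isomorphisms
\begin{equation}\label{eq:CY}
  \Hom(j_*\cS',\cF)=\Hom(\cS'(1),j^*\cF[-1])=\Hom(\cF,j_*\cS[2])^\vee.
\end{equation}

Suppose that $n$ is odd, so that $\cS'=\cS$. Then $\cS$ and $\cS(1)$ lie in $\sB$, and $\cT\in\tD$ by \eqref{eq:pullpush}. Formula \eqref{eq:represents} is adjunction, and $\cT$ is $2$-spherical by \eqref{eq:ext-odd} and \eqref{eq:CY}.

Suppose that $n$ is even. By \eqref{eq:pullpush} and Theorem~\ref{thm:quadric}(b) we have $j^*\cT\in\langle\cS',\cS,\cO_Q\rangle$, so $\Hom^\bullet(\cT,j_*\cO_Q(k))=0$ for $1-n\le k\le-1$. By \eqref{eq:ext-even}, the functor $\Hom^\bullet(-,j_*\cS')$ takes $\epsilon$ to an isomorphism, so $\Hom^\bullet(\cT,j_*\cS')=0$ as well. Hence $\cT\in{}^\perp\sA=\tD$.

For $\cF\in\tD$ we have $\Hom^\bullet(\cF,j_*\cS')=0$ because $j_*\cS'\in\sA$, and $\Hom^\bullet(j_*\cS,\cF)=0$ by \eqref{eq:dual-j} and Lemma~\ref{lem:B}(c). Applied to \eqref{eq:T}, the first vanishing gives \eqref{eq:represents}. The second one, followed by \eqref{eq:CY} and \eqref{eq:represents}, gives functorial isomorphisms
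\[
  \Hom(\cT,\cF)=\Hom(j_*\cS'[1],\cF)=\Hom(\cF,j_*\cS[3])^\vee=\Hom(\cF,\cT[3])^\vee.
\]
Finally, $\Hom^\bullet(\cT,\cT)=\Hom^\bullet(\cT,j_*\cS)=\CC\oplus\CC[-3]$ by \eqref{eq:T} and \eqref{eq:ext-even}.
\end{proof}

\section{Computation of the kernel and the quotient}\label{sec:kernel}

In this section we complete the proof of Theorem~\ref{thm:main}. The key point is that $\sigma_*$ and $\cT$ together control the top degree of an object of $\tD$.

\begin{lemma}\label{lem:bound}
Let $\cF\in\tD$. If $\sigma_*\cF\in\Dle{a}$ and $\Hom(\cF,\cT[-i])=0$ for all $i>a$, then $\cF\in\Dle{a}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:B}(a) and \eqref{eq:represents} there is an exact triangle
\[
  V\otimes\cO_Q\to j^*\cF\to W\otimes\cS,\qquad V=\Ho^\bullet(Q,j^*\cF),\quad W=\Hom^\bullet(\cF,\cT)^\vee,
\]
and $W\in\Dle{a}$ by hypothesis. Let $b$ be the least integer such that $b\ge a$ and $V\in\Dle{b}$. The triangle shows that $j^*\cF\in\Dle{b}$. By Theorem~\ref{thm:quadric}(c), it also shows that $\Ho^\bullet(Q,j^*\cF(k))\in\Dle{b}$ for all $k\ge0$.

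We claim that $\cF\in\Dle{b}$. Otherwise its top nonzero cohomology sheaf $\cH^i(\cF)$ has $i>b$. This sheaf vanishes outside $Q$, because $\sigma$ is an isomorphism there and $\sigma_*\cF\in\Dle{a}$. Its underived restriction to $Q$ is $\cH^i(j^*\cF)=0$. So it is zero by Nakayama's lemma, a contradiction.

Lemma~\ref{lem:serre} now gives $\sigma_*(\cF(1))\in\Dle{b}$. Pushing forward \eqref{eq:divisor} with $k=0$, we get an exact triangle
\[
  \sigma_*\cF\to V\otimes\cO_y\to\sigma_*(\cF(1))[1],
\]
whence $V\in\Dle{\max(a,\,b-1)}$. The minimality of $b$ forces $b=a$.
\end{proof}

The second hypothesis of the lemma can always be arranged modulo $\cT$.

\begin{proposition}\label{prop:truncation}
Let $\cF\in\tD$ with $\sigma_*\cF\in\Dle{a}$. Then there is an exact triangle
\[
  \cF'\to\cF\to\cK\qquad\text{with}\quad\cF'\in\tD\cap\Dle{a}\quad\text{and}\quad\cK\in\langle\cT\rangle\cap\Dge{a}.
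\]
\end{proposition}

\begin{proof}
Since $\Hom^\bullet(\cF,\cT)$ is finite-dimensional, there is an integer $c\ge a$ such that $\Hom(\cF,\cT[-i])=0$ for all $i>c$. We use induction on $c$. If $c=a$, Lemma~\ref{lem:bound} allows us to take $\cF'=\cF$.

If $c>a$, set $U\coloneqq\Hom(\cF,\cT[-c])$ and complete the coevaluation map to an exact triangle
\[
  \cF_1\to\cF\to U^\vee\otimes\cT[-c]
\]
in $\tD$. Applying $\Hom(-,\cT[-i])$ to the second arrow gives the composition map
\[
  U\otimes\Hom(\cT[-c],\cT[-i])\to\Hom(\cF,\cT[-i]).
\]
Recall that $\Hom^\bullet(\cT,\cT)=\CC\oplus\CC[-d]$ with $d\ge2$. So both sides vanish for $i>c$, the map is bijective for $i=c$, and its source vanishes for $i=c-1$. The long exact sequence yields $\Hom(\cF_1,\cT[-i])=0$ for all $i>c-1$.

As $\sigma_*\cF_1=\sigma_*\cF$, the induction hypothesis provides a triangle $\cF'\to\cF_1\to\cK_1$ of the required form. By the octahedral axiom, the cone $\cK$ of the composite $\cF'\to\cF$ is an extension of $U^\vee\otimes\cT[-c]$ by $\cK_1$. Both lie in $\langle\cT\rangle\cap\Dge{a}$, because $\cT[-c]\in\Dge{c-1}$ and $c-1\ge a$.
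\end{proof}

\begin{corollary}\label{cor:kernel}
The kernel of $\sigma_*\colon\tD\to\Db(Y)$ is $\langle\cT\rangle$.
\end{corollary}

\begin{proof}
We know that $\sigma_*\cT=0$. Conversely, let $\cF\in\tD$ with $\sigma_*\cF=0$. Choose $a$ such that $\cF\in\Dge{a+1}$, and apply Proposition~\ref{prop:truncation}. The triangle $\cK[-1]\to\cF'\to\cF$ shows that $\cF'\in\Dge{a+1}$. Since also $\cF'\in\Dle{a}$, we get $\cF'=0$ and $\cF\simeq\cK\in\langle\cT\rangle$.
\end{proof}

\begin{proposition}\label{prop:localization}
The functor $\sigma_*$ induces an equivalence from $\sC\coloneqq\tD/\langle\cT\rangle$ to $\Db(Y)$.
\end{proposition}

\begin{proof}
Fix $\cG\in\tD$, and choose $a$ such that $\cG\in\Dge{a+1}$. For full faithfulness we must show that
\[
  \phi_{\cF}\colon\Hom_{\sC}(\cF,\cG)\to\Hom(\sigma_*\cF,\sigma_*\cG)
\]
is bijective for every $\cF\in\tD$. We begin with two special cases.
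\begin{enumerate}[label=(\roman*)]
\item \emph{If $\cF=\sigma^*\cP$ with $\cP$ perfect, then $\phi_{\cF}$ is bijective.} Indeed, $\Hom^\bullet(\sigma^*\cP,\cT)=\Hom^\bullet(\cP,\sigma_*\cT)=0$, so the source of $\phi_{\cF}$ is $\Hom_{\tD}(\sigma^*\cP,\cG)$. Under the identification $\cP=\sigma_*\sigma^*\cP$, the map $\phi_{\cF}$ is the adjunction isomorphism.
\item \emph{If $\sigma_*\cF\in\Dle{a}$, then the source and the target of $\phi_{\cF}$ vanish.} The target vanishes because $\sigma_*\cG\in\Dge{a+1}$. Represent an element of the source by a roof $\cF\leftarrow\cF_1\to\cG$. Then $\sigma_*\cF_1=\sigma_*\cF\in\Dle{a}$, so Proposition~\ref{prop:truncation} gives a morphism $\cF'\to\cF_1$ which is invertible in $\sC$, with $\cF'\in\Dle{a}$. The composite $\cF'\to\cG$ is zero for degree reasons, so the roof represents zero.
\end{enumerate}

Now let $\cF$ be arbitrary. As $Y$ is quasiprojective, $\sigma_*\cF$ has a bounded above resolution by vector bundles. A stupid truncation of it is a perfect complex $\cP$ with a morphism $\cP\to\sigma_*\cF$ whose cone lies in $\Dle{a-1}$. Complete the adjoint morphism to an exact triangle
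\[
  \cC[-1]\to\sigma^*\cP\to\cF\to\cC.
\]
Then $\sigma_*\cC$ is the cone of $\cP\to\sigma_*\cF$, so (ii) applies to both $\cC$ and $\cC[-1]$. The long exact sequences thus identify $\phi_{\cF}$ with $\phi_{\sigma^*\cP}$, which is bijective by (i).

Hence $\sC\to\Db(Y)$ is fully faithful, and its essential image $\mathscr{I}$ is a triangulated subcategory. Since $\Db(\tY)=\langle\sA,\tD\rangle$ and $\sigma_*\sA=0$, the pushforward of every object of $\Db(\tY)$ lies in $\mathscr{I}$. In particular $\mathscr{I}$ contains $\cO_y=\sigma_*j_*\cO_Q$, and therefore every object of $\Db(Y)$ supported at $y$. For a coherent sheaf $\cM$ on $Y$, the natural morphism $\cM\to\sigma_*\cH^0(\sigma^*\cM)$ is an isomorphism away from $y$. Its target and its cone lie in $\mathscr{I}$, so $\cM$ does too. We conclude that $\mathscr{I}=\Db(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weakly crepant categorical resolution is given by Proposition~\ref{prop:resolution}. Part (a) follows from Proposition~\ref{prop:spherical} and Corollary~\ref{cor:kernel}, and part (b) from Corollary~\ref{cor:kernel} and Proposition~\ref{prop:localization}.
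\end{proof}

\end{document}
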